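\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{url}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\R}{Re}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Planar random walks with an odd number of steps]{On planar uniform random walks\\ with an odd number of steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n(x)$ be the probability density for the length of a sum of $n$ independent, uniformly distributed unit vectors in the plane. We give a short proof of Zhou's theorem that, for odd $n\geq5$, this density has a uniformly convergent Maclaurin series on $[0,1]$ and is a unique rational combination of certain Feynman diagrams. The proof is a single contour rotation, applied to half of a binomial expansion of $[J_0(t)]^n$. It gives the coefficients of the diagrams in closed form, and also yields the simple pole property and the sum rule conjectured by Borwein and coworkers. We determine exactly where the series in that sum rule converges.
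\end{abstract}

\maketitle

\section{Introduction}

Pearson's random walk \cite{Pearson} reaches the point $S_N=e^{i\theta_1}+\dots+e^{i\theta_N}$ after $N$ steps, where the angles are independent and uniform on $[0,2\pi]$. For $N\geq2$, Kluyver \cite{Kluyver} expressed the probability density of $|S_N|$ through the Bessel function $J_0$:
\begin{align}
p_N(x)=\int_0^\infty J_0(xt)[J_0(t)]^Nxt\D t.\label{eq:Kluyver}
\end{align}
The moments of the walk, also called \textit{ramble integrals}, are
\begin{align}
W_N(s)=\mathbb E|S_N|^s=\int_0^Nx^sp_N(x)\D x,\quad \R s>0,\label{eq:W}
\end{align}
and we keep the same symbol for their meromorphic continuations.

These functions were studied by Borwein and coworkers in \cite{BNSW,BSWZ,BSW}, and two conjectures about an odd number of steps came out of that work. The first \cite[Conjecture 4.1]{BSW} says that $W_{2j+1}$ has only simple poles. The second (\cite[Conjecture 1]{BNSW}, \cite[Conjecture 1.1]{BSW}) is the sum rule
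\begin{align}
W_{2j+2}(s)=\sum_{m=0}^\infty\binom{s/2}{m}^2W_{2j+1}(s-2m),\quad j\in\mathbb Z_{>0}.\label{eq:sum_rule}
\end{align}

Zhou \cite[Theorems 5.1--5.3]{Zhou} settled both conjectures by showing that $p_{2j+1}$ has a convergent Maclaurin series on the unit interval. He obtained this from a representation of $p_{2j+1}(x)$ as a unique $\mathbb Q$-linear combination of the two-dimensional \textit{Feynman diagrams}
\begin{align}
D_m(x)=\int_0^\infty I_0(xt)[I_0(t)]^{2m+1}\left[\frac{K_0(t)}{\pi}\right]^{2(j-m)}xt\D t,\quad m\in\mathbb Z\cap\left[0,\tfrac{j-1}{2}\right],\label{eq:Dm}
\end{align}
where $I_0$ and $K_0$ are the modified Bessel functions. His proof, which is the only one known to us, converts the diagrams into integrals of polynomials in $J_0$ and $Y_0$, and eliminates $Y_0$ by means of a second family of contour integrals. To see that the elimination is possible, he shows that certain polynomials form a basis, drawing on Wro\'nskian computations from \cite{ZhouDet,ZhouSurvey}. Uniform convergence then comes from Dini's theorem, and the sum rule from closing the contour in a Mellin--Barnes integral of \cite{BSW}.

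Here we reach the same conclusions without the elimination, the basis, the Wro\'nskians or the Mellin--Barnes integral. Write $J_0=h+\overline h$ on the positive axis, with $h$ half of a Hankel function. When $n$ is odd, the binomial expansion of $(h+\overline h)^n$ has no middle term. It therefore falls into two conjugate halves, one of which decays exponentially along the positive imaginary axis. We rotate the contour for that half, and expand $I_0(xt)$ in powers of $x$.

Several ingredients are borrowed. Separating a Bessel function into Hankel functions before moving a contour is classical \cite[Chapter XIII]{Watson}. The use of \textit{Wick rotations} for Kluyver's integral is due to Zhou \cite{ZhouWEF,Zhou}, as are the expansion of $I_0(xt)$ under the integral sign and the partial fraction formula \eqref{eq:part_frac}. What we add is the binomial splitting, which treats all odd $n$ at once, and the observation that the Maclaurin series and the sum rule are two cases of one identity. Apart from \eqref{eq:Kluyver}, we assume only textbook facts about Bessel and gamma functions. We do not revisit the evaluations of individual Taylor coefficients by gamma values and $L$-values in \cite{BSWZ,BSV,Zhou}.

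In \S\ref{sec:Wick}, we carry out the rotation. In \S\ref{sec:Mac}, we read off the Feynman diagram representation, now with explicit integer coefficients, together with the Maclaurin series and the simplicity of the poles. In \S\ref{sec:sum}, we deduce the sum rule for $\R s>-j-1$, and hence everywhere in the sense of analytic continuation. In \S\ref{sec:range}, on which nothing earlier depends, we show that this qualification is necessary, by finding all the points where the series in \eqref{eq:sum_rule} converges.

\section{A Wick rotation for odd powers of $J_0$}\label{sec:Wick}

Throughout, $n=2j+1$ with $j\in\mathbb Z_{>0}$, and implied constants may depend on $j$. Let $h(z)=\frac12H_0^{(1)}(z)=\frac12[J_0(z)+iY_0(z)]$, which is holomorphic on $\mathbb C\smallsetminus(-\infty,0]$, and let $Q=\{z\neq0\mid 0\leq\arg z\leq\pi/2\}$. We use the following standard facts \cite[\S\S10.7, 10.14, 10.17, 10.27, 10.40]{DLMF}. For $t>0$,
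\begin{align}
J_0(t)=h(t)+\overline{h(t)},\qquad J_0(it)=I_0(t)=\sum_{k=0}^\infty\frac{t^{2k}}{4^k(k!)^2},\qquad h(it)=\frac{K_0(t)}{\pi i}.\label{eq:axes}
\end{align}
For $z\in Q$, we have $|J_0(z)|\leq e^{\I z}$ and
\begin{align}
h(z)=O\big(|z|^{-1/2}e^{-\I z}\big),\qquad J_0(z)=O\big(|z|^{-1/2}e^{\I z}\big),\label{eq:hJ}
\end{align}
while $h(z)=O(\log(2/|z|))$ for $|z|\leq1$. The functions $I_0(t)$ and $K_0(t)$ are positive, and as $t\to\infty$,
\begin{align}
I_0(t)=\frac{e^t}{\sqrt{2\pi t}}\left[1+O\left(\frac1t\right)\right],\qquad\frac{K_0(t)}{\pi}=\frac{e^{-t}}{\sqrt{2\pi t}}\left[1+O\left(\frac1t\right)\right].\label{eq:IK}
\end{align}

In the binomial expansion of $J_0^n=[h+(J_0-h)]^n$, we keep the terms in which $h$ is in the majority:
\begin{align}
F(z):=\sum_{k=j+1}^n\binom nk[h(z)]^k[J_0(z)-h(z)]^{n-k}.\label{eq:F}
\end{align}
On the positive axis $J_0-h=\overline h$, so conjugation turns these terms into those with $k\leq j$. Thus
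\begin{align}
[J_0(t)]^n=F(t)+\overline{F(t)},\quad t>0.\label{eq:split}
\end{align}
By \eqref{eq:hJ}, the $k$th term of $F$ is $O(|z|^{-n/2}e^{-(2k-n)\I z})$, and $2k-n\geq1$. Therefore
\begin{align}
F(z)=O\big(|z|^{-n/2}e^{-\I z}\big),\quad z\in Q.\label{eq:F_bound}
\end{align}
Near the origin, we also have $F(z)=O(\log^n(2/|z|))$.

For $s\in\mathbb C$, $t>0$ and $k\in\mathbb Z_{\geq0}$, put
\begin{align}
g_s(t):=e^{-\pi is/2}F(it)+e^{\pi is/2}\overline{F(it)},\qquad\mu_k(s):=\frac{1}{4^k(k!)^2}\int_0^\infty g_s(t)t^{2k-s-1}\D t.\label{eq:g_mu}
\end{align}
The bounds on $F$ show that $\mu_k(s)$ is holomorphic for $\R s<2k$. Stirling's formula gives
\begin{align}
\frac{\Gamma(2k+\alpha)}{4^k(k!)^2}=\frac{(2k)^{\alpha-1}}{\sqrt{\pi k}}\left[1+O\left(\frac1k\right)\right]\label{eq:Stirling}
\end{align}
as $k\to\infty$, locally uniformly in $\alpha\in\mathbb C$. Taking $\alpha=-\R s-n/2$ and using \eqref{eq:F_bound}, we get
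\begin{align}
|\mu_k(s)|\leq\frac{1}{4^k(k!)^2}\int_0^\infty\big|g_s(t)t^{2k-s-1}\big|\D t=O\big(k^{-\R s-j-2}\big)\label{eq:mu_bound}
\end{align}
as $k\to\infty$, locally uniformly in $s\in\mathbb C$.

\begin{lemma}[Wick rotation for $J_0^{2j+1}$]\label{lm:Wick}
Suppose that either $0\leq x\leq1$ and $-\frac n2<s<0$, or $0\leq x<1$ and $-\frac n2-1<s<0$. Then
\begin{align}
\int_0^\infty J_0(xt)[J_0(t)]^nt^{-s-1}\D t=\int_0^\infty I_0(xt)g_s(t)t^{-s-1}\D t=\sum_{k=0}^\infty\mu_k(s)x^{2k},\label{eq:master}
\end{align}
where the first integral is understood as an improper integral.
\end{lemma}

\begin{proof}
Apply Cauchy's theorem to $J_0(xz)F(z)z^{-s-1}$ on the boundary of $\{z\in Q\mid\varepsilon\leq|z|\leq R\}$. The small arc contributes $O(\varepsilon^{-s}\log^n(2/\varepsilon))$, which tends to $0$ with $\varepsilon$. By \eqref{eq:F_bound} and $|J_0(xz)|\leq e^{x\I z}$, the large arc contributes
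\begin{align*}
O\left(R^{-s-n/2}\int_0^{\pi/2}e^{-(1-x)R\sin\theta}\D\theta\right).
\end{align*}
The integral over $\theta$ is bounded when $x\leq1$, and is $O(1/R)$ for fixed $x<1$. Under either hypothesis, this contribution tends to $0$ as $R\to\infty$. Hence
\begin{align*}
\int_0^\infty J_0(xt)F(t)t^{-s-1}\D t=e^{-\pi is/2}\int_0^\infty I_0(xt)F(it)t^{-s-1}\D t,
\end{align*}
where the right-hand side converges absolutely by the bounds on $F$. Adding the complex conjugate and using \eqref{eq:split}, we obtain the first equality in \eqref{eq:master}. For the second, insert the power series of $I_0(xt)$. Termwise integration is justified by \eqref{eq:mu_bound}, because either $x<1$ or $s>-\frac n2>-j-1$.
\end{proof}

\section{Feynman diagrams and Maclaurin series for $p_{2j+1}(x)$}\label{sec:Mac}

Kluyver's integral is the case $s=-2$ of Lemma \ref{lm:Wick}. It meets the first hypothesis when $j\geq2$, and the second when $j=1$. Since $g_{-2}(t)=-2\R F(it)$, we have
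\begin{align}
p_{2j+1}(x)=-2\int_0^\infty I_0(xt)\R[F(it)]\,xt\D t=\sum_{k=0}^\infty r_{2j+1,k}x^{2k+1},\quad r_{2j+1,k}:=\mu_k(-2),\label{eq:p}
\end{align}
for $0\leq x\leq1$ (for $0\leq x<1$ if $j=1$), and \eqref{eq:mu_bound} becomes
\begin{align}
r_{2j+1,k}=O(k^{-j}),\quad k\to\infty.\label{eq:r_bound}
\end{align}

For five steps, $F=10J_0^2h^3-15J_0h^4+6h^5$. On the imaginary axis $J_0$ is real and $h$ is purely imaginary, so $-2\R F(it)=30I_0(t)[K_0(t)/\pi]^4$, and \eqref{eq:p} is the representation of $p_5$ in \cite[Lemma 2.1]{Zhou}. The general case is the same computation.

\begin{theorem}[Feynman diagram representation]\label{thm:Feynman}
For $j\geq2$ and $0\leq x\leq1$, and also for $j=1$ and $0\leq x<1$, we have
\begin{align}
p_{2j+1}(x)=2\sum_{m=0}^{\lfloor(j-1)/2\rfloor}(-1)^m\binom{2j+1}{2m+1}\binom{2j-2m-1}{j}D_m(x).\label{eq:Feynman}
\end{align}
The functions $D_m$ in \eqref{eq:Dm} are linearly independent over $\mathbb C$ on $[0,1)$, so no other linear combination of them equals $p_{2j+1}$.
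\end{theorem}

\begin{proof}
Expanding the powers of $J_0-h$ in \eqref{eq:F}, we find that the coefficient of $h^aJ_0^{n-a}$ is
\begin{align*}
\sum_{k=j+1}^a(-1)^{a-k}\binom nk\binom{n-k}{a-k}=\binom na\sum_{\ell=0}^{a-j-1}(-1)^\ell\binom a\ell=(-1)^{a-j-1}\binom na\binom{a-1}{j}.
\end{align*}
So, by \eqref{eq:axes},
\begin{align}
F(it)=\sum_{a=j+1}^n(-1)^{a-j-1}\binom na\binom{a-1}{j}[I_0(t)]^{n-a}\left[\frac{K_0(t)}{\pi i}\right]^a.\label{eq:F_it}
\end{align}
The real part consists of the terms with $a=2(j-m)$, where $0\leq m\leq(j-1)/2$, and such a term carries the sign $(-1)^{j+1}(-1)^{j-m}=-(-1)^m$. Substitution in \eqref{eq:p} gives \eqref{eq:Feynman}.

Expanding $I_0(xt)$ in \eqref{eq:Dm} turns $D_m(x)$ into a power series with non-negative coefficients, whose sum equals the integral (finite or not) for every $x\geq0$. By \eqref{eq:IK}, the integral is finite for $x<\rho_m$ and infinite for $x>\rho_m$, where $\rho_m=2j-4m-1\geq1$. So $\rho_m$ is the radius of convergence of this series. The numbers $\rho_m$ are distinct, so the radius of convergence of a non-trivial linear combination is the smallest $\rho_m$ that occurs in it. In particular, such a combination is not the zero series, and cannot vanish identically on $[0,1)$.
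\end{proof}

For $j=1,2,3,4$, formula \eqref{eq:Feynman} reads $6D_0$, $30D_0$, $140D_0-70D_1$ and $630D_0-840D_1$, respectively. These are the combinations that appear in \cite{Zhou}.

\begin{theorem}[Maclaurin series and simple poles]\label{thm:Mac}
For $j\geq2$, the series $\sum_{k=0}^\infty r_{2j+1,k}x^{2k+1}$ converges absolutely and uniformly to $p_{2j+1}(x)$ on $[0,1]$. For $j=1$, it does so on $[0,\delta]$ for each $\delta\in(0,1)$, and $p_3(1^-)=\infty$.

For every $j\geq1$, we have
\begin{align}
W_{2j+1}(s)=\sum_{k=0}^\infty\frac{r_{2j+1,k}}{s+2k+2}+\int_1^{2j+1}x^sp_{2j+1}(x)\D x,\label{eq:part_frac}
\end{align}
where the series converges absolutely and uniformly on compact subsets of $\Omega:=\mathbb C\smallsetminus2\mathbb Z_{<0}$. All the poles of $W_{2j+1}$ are simple and lie in $2\mathbb Z_{<0}$.
\end{theorem}

\begin{proof}
The assertions about the Maclaurin series follow from \eqref{eq:p}, \eqref{eq:r_bound} and the Weierstrass $M$-test. As $x\to1^-$, monotone convergence shows that $p_3(x)=6D_0(x)$ tends to $\frac{6}{\pi^2}\int_0^\infty[I_0(t)K_0(t)]^2t\D t$, which is infinite by \eqref{eq:IK}.

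By \eqref{eq:r_bound}, the terms of the series in \eqref{eq:part_frac} are $O(k^{-j-1})$ for large $k$, locally uniformly in $s$. This proves the stated convergence. It also permits termwise integration over $[0,1]$ in \eqref{eq:W}, which gives \eqref{eq:part_frac} for $\R s>0$. The integral over $[1,2j+1]$ is an entire function of $s$, so \eqref{eq:part_frac} continues $W_{2j+1}$ to $\mathbb C$, with at most simple poles at $-2,-4,\dots$.
\end{proof}

The proof of Theorem \ref{thm:Feynman} also identifies the radius of convergence of the Maclaurin series, since none of the coefficients in \eqref{eq:Feynman} vanishes. The radius is $\min_m\rho_m$, which is $1$ for odd $j$ and $3$ for even $j$.

\section{The sum rule for ramble integrals}\label{sec:sum}

We now use Lemma \ref{lm:Wick} at the endpoints $x=0$ and $x=1$. The link to the moments is Broadhurst's formula \cite{Broadhurst} (see also \cite{BSW}):
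\begin{align}
W_N(s)=A(s)\int_0^\infty[J_0(t)]^Nt^{-s-1}\D t,\quad A(s):=2^{s+1}\frac{\Gamma(1+\frac s2)}{\Gamma(-\frac s2)},\quad-\tfrac12<s<0.\label{eq:Broadhurst}
\end{align}
To check it, put $r=|S_N|$ in Weber's integral $r^s=A(s)\int_0^\infty J_0(rt)t^{-s-1}\D t$ \cite[(10.22.43)]{DLMF}, and take expectations, using the characteristic function $\mathbb EJ_0(t|S_N|)=[J_0(t)]^N$. Fubini's theorem applies because Weber's integral converges absolutely in this range and $\mathbb E|S_N|^s$ is finite for $s>-1$. (For finiteness, condition on the first $N-1$ steps and use $|a+e^{i\theta}|\geq|\sin\theta|$ for real $a$.)

Let
\begin{align*}
T_m(s):=\binom{s/2}{m}^2W_{2j+1}(s-2m)
\end{align*}
be the $m$th term of \eqref{eq:sum_rule}. At $s=0,2,\dots,2m-2$, a double zero of the first factor meets at most a simple pole of the second. So $T_m$ is holomorphic on $\Omega$ and vanishes at these points. In particular, the series in \eqref{eq:sum_rule} terminates when $s/2\in\mathbb Z_{\geq0}$.

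\begin{theorem}[Sum rule]\label{thm:sum}
Let $j\geq1$. On $\{s\in\Omega\mid\R s>-j-1\}$, the series $\sum_{m=0}^\infty T_m(s)$ converges absolutely and locally uniformly to $W_{2j+2}(s)$. Consequently, the two sides of \eqref{eq:sum_rule} have the same meromorphic continuation.
\end{theorem}

\begin{proof}
For $-\frac12<s<0$, formula \eqref{eq:Broadhurst} and Lemma \ref{lm:Wick}, with $x=0$ and $x=1$, give
\begin{align}
W_{2j+1}(s)=A(s)\mu_0(s),\qquad W_{2j+2}(s)=A(s)\sum_{m=0}^\infty\mu_m(s).\label{eq:two}
\end{align}
The first identity extends to $\R s<0$ by analytic continuation. From $g_{s-2}=-g_s$ and $A(s)=-s^2A(s-2)$, we get
\begin{align*}
\mu_0(s-2m)=(-4)^m(m!)^2\mu_m(s),\qquad A(s)=(-4)^m(m!)^2\binom{s/2}{m}^2A(s-2m).
\end{align*}
Therefore
\begin{align}
T_m(s)=\binom{s/2}{m}^2A(s-2m)\mu_0(s-2m)=A(s)\mu_m(s),\quad s\in\Omega,\ \R s<2m.\label{eq:Tm}
\end{align}
Thus the second identity in \eqref{eq:two} is the sum rule for $-\frac12<s<0$. As $A$ is holomorphic on $\Omega$, the estimate \eqref{eq:mu_bound} gives $T_m(s)=O(m^{-\R s-j-2})$, locally uniformly on $\Omega$. The series therefore converges as claimed, and the identity theorem finishes the proof.
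\end{proof}

\section{Where the sum rule converges}\label{sec:range}

In \cite[Theorem 5.3]{Zhou}, the sum rule is stated for all $s\in\Omega$. It is proved there on a real interval, and the remaining values are reached by analytic continuation. In that sense it is Theorem \ref{thm:sum}. The next result shows that it cannot be read as a convergent series on all of $\Omega$, but that it is true wherever the series converges.

\begin{proposition}[Range of convergence]
Let $s\in\Omega$ and $\R s\leq-j-1$. The series $\sum_{m=0}^\infty T_m(s)$ converges if and only if $j$ and $s$ are both odd integers, and in that case its sum is $W_{2j+2}(s)$.
\end{proposition}

\begin{proof}
Separating the term $a=j+1$ in \eqref{eq:F_it}, we write
\begin{align}
g_s(t)=\gamma(s)[I_0(t)]^j\left[\frac{K_0(t)}{\pi}\right]^{j+1}+\widetilde g_s(t),\qquad\gamma(s):=2\binom nj\cos\frac{\pi(s+j+1)}{2}.\label{eq:g_split}
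\end{align}
Here $\widetilde g_s(t)$ is entire in $s$. Locally uniformly in $s$, it is $O(e^{-3t})$ for $t\geq1$ and $O(\log^n(2/t))$ for $t\leq1$. For $s$ as in the statement, $\gamma(s)$ vanishes exactly when $j$ and $s$ are both odd integers, and $A(s)\neq0$.

By \eqref{eq:IK}, we have $g_s(t)=(2\pi t)^{-n/2}e^{-t}[\gamma(s)+O(1/t)]$ for all $t>0$. Combining this with \eqref{eq:Stirling} and \eqref{eq:Tm}, we obtain
\begin{align*}
T_m(s)=m^{-s-j-2}\left[c(s)\gamma(s)+O\left(\frac1m\right)\right],\quad m\to\infty,
\end{align*}
with $c(s)\neq0$. Suppose that $\gamma(s)\neq0$. If $\R s\leq-j-2$, the terms do not tend to zero. Otherwise, the error terms are summable, and the series diverges because $\sum m^{-\beta}$ diverges whenever $\R\beta\leq1$.

To treat the remaining case, we continue $W_{2j+2}$ to the left. By \eqref{eq:master}, \eqref{eq:Broadhurst} and \eqref{eq:g_split}, for $-\frac12<s<0$ we have
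\begin{align}
W_{2j+2}(s)=A(s)\left[\gamma(s)M(s)+\int_0^\infty I_0(t)\widetilde g_s(t)t^{-s-1}\D t\right],\label{eq:W_cont}
\end{align}
where $M(s):=\int_0^\infty[I_0(t)K_0(t)/\pi]^{j+1}t^{-s-1}\D t$. The integral in \eqref{eq:W_cont} is holomorphic for $\R s<0$. As $t\to\infty$, the product $I_0(t)K_0(t)$ has an asymptotic expansion in odd powers of $1/t$ \cite[(10.40.6)]{DLMF}. Subtracting finitely many terms of the resulting expansion of $[I_0(t)K_0(t)]^{j+1}$ on $[1,\infty)$, we continue $M$ to $\R s<0$, with poles at most at $-j-1,-j-3,\dots$. So \eqref{eq:W_cont} continues $W_{2j+2}$ to the whole left half-plane.

If $j$ is odd, the poles of $M$ are at even integers. At a negative odd integer $s$, we then have $\gamma(s)M(s)=0$ and $\widetilde g_s=g_s$. Expanding $I_0(t)$ in \eqref{eq:W_cont}, by dominated convergence, gives $W_{2j+2}(s)=A(s)\sum_{m=0}^\infty\mu_m(s)=\sum_{m=0}^\infty T_m(s)$.
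\end{proof}

For example, when $j=1$ and $s=-\frac52$, the terms of \eqref{eq:sum_rule} are asymptotic to a non-zero multiple of $m^{-1/2}$. The convergence for $j=1$ at negative odd $s$ is consistent with \cite[Theorem 7.7]{BSWZ}, which treats $j=1$ at integer arguments.

\end{document}
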